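\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\T{\mathbb T}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\n{\mathbf n}\def\uu{\mathbf u}\def\B{\mathbf B}\def\h{\mathbf b}
\def\D{\mathcal D}\def\E{\mathcal E}\def\LL{\mathcal L}\def\HH{\mathcal H}
\def\m{\mathsf m}\def\w{\mathsf w}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Rough data and Liouville fields]{Magnetic Stabilization of Inviscid Compressible Flows: Rough Data and Liouville Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu, Xu and Zhai proved global existence and stability for the 3D inviscid non-isentropic MHD equations on $\T^3$ near a magnetic field with Diophantine exponent $r$, for small data in $H^s$ with $s\ge 4r+7$. We weaken both hypotheses. The result holds for all small data when $s>2r+3$, and this index cannot be lowered. For most small data it nevertheless holds when $s>2r+\frac32$. For smoother data the field need not be Diophantine. In the Gevrey class of index $1/\gamma>1$, the equilibrium with field $\n$ is stable if and only if $|\n\cdot k|\ge e^{-C|k|^\gamma}$ for some $C$ and all integer vectors $k\ne0$. For analytic data the Bruno condition suffices.
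\end{abstract}
\maketitle

\section{Introduction and Main Results}

This paper examines how far the stabilizing effect of a background magnetic field reaches in an inviscid gas that conducts heat and electricity. The flow is governed by the non-isentropic compressible magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho\uu)=0,\qquad t>0,\ x\in\T^3,\\
&\rho(\partial_t\uu+\uu\cdot\nabla\uu)+\nabla P=(\nabla\times\h)\times\h,\\
&c_\nu\rho(\partial_t\vartheta+\uu\cdot\nabla\vartheta)-\kappa\Delta\vartheta+P\dv\uu=\sigma|\nabla\times\h|^2,\\
&\partial_t\h-\sigma\Delta\h+\uu\cdot\nabla\h-\h\cdot\nabla\uu+\h\dv\uu=0,\qquad \dv\h=0.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $\uu$, the temperature $\vartheta$ and the magnetic field $\h$. The pressure is $P=R\rho\vartheta$, and $R,c_\nu,\kappa,\sigma$ are positive constants. The torus $\T^3=(\R/2\pi\Z)^3$ carries the measure of total mass one.

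Small smooth solutions of the compressible Euler equations can form singularities \cite{Sid}. For \eqref{mhd}, Wang and Xin \cite{WX} obtained global solutions in a strip crossed by a constant field. Wu, Xu and Zhai \cite{WXZ} treated the torus, for a constant field $\n$ obeying the Diophantine condition
\begin{equation}\label{dio}
|\n\cdot k|\ge c|k|^{-r}\qquad\text{for all }k\in\Z^3\setminus\{0\}.
\end{equation}
Dirichlet's theorem forces $r\ge2$, and almost every $\n$ satisfies \eqref{dio} for each $r>2$. The main theorem of \cite{WXZ} gives global solutions for small data in $H^s$, $s\ge4r+7$, $r>2$. They decay in $H^\beta$, $r+4\le\beta<s$, with exponent $\frac{3(s-\beta)}{2(s-r-4)}$.

Condition \eqref{dio} was brought into MHD stability by Chen, Zhang and Zhou \cite{CZZ}, for incompressible flows. In that setting, with magnetic diffusion only, Xie, Jiu and Liu \cite{XJL} lowered the index to $s>3r+3$ and found the decay exponent $\frac{s-\beta}{2r+2}$. Bie, Fang and Zhou \cite{BFZ} reached integers $s>2r+\frac{11}2$ and raised the problem of dropping \eqref{dio}. Li and Qiao \cite{LQ} proved an isentropic counterpart of the theorem of \cite{WXZ}, again under \eqref{dio}. Rational fields have recently been studied in \cite{LLWX}, for the different system with viscosity and no magnetic diffusion.

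Fix $\n\ne0$ and put $a=\rho-1$, $\theta=\vartheta-1$, $\B=\h-\n$. The perturbation $U=(a,\uu,\theta,\B)$ solves
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_ta+\uu\cdot\nabla a+\rho\dv\uu=0,\\
&\partial_t\uu+\uu\cdot\nabla\uu+\tfrac{R\vartheta}{\rho}\nabla a+R\nabla\theta-\tfrac1\rho(\nabla\times\B)\times\h=0,\\
&\partial_t\theta+\uu\cdot\nabla\theta+\tfrac{R\vartheta}{c_\nu}\dv\uu-\tfrac{\kappa}{c_\nu\rho}\Delta\theta=\tfrac{\sigma}{c_\nu\rho}|\nabla\times\B|^2,\\
&\partial_t\B+\uu\cdot\nabla\B+\h\dv\uu-\h\cdot\nabla\uu-\sigma\Delta\B=0.
\end{aligned}\right.
\end{equation}
As in \cite{WXZ}, we work with \emph{normalized} states, meaning that
\begin{equation}\label{norm}
\dv\B=0,\quad \int a=0,\quad \int\rho\uu=\int\B=0,\quad
\int\Big(c_\nu\rho\theta+\frac12\rho|\uu|^2+\frac12|\B|^2\Big)=0 .
\end{equation}
The conservation laws propagate these conditions. A state $V$ with zero mean and divergence-free magnetic component becomes normalized after adding unique constants to its velocity and temperature. We denote the result by $\mathcal NV$. Every normalized state has this form.

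Our first theorem concerns rough data. For $j\ge0$, let $X_j$ be the space of real states with $\dv\B=0$ and Fourier support in $2^{j-1}<|k|\le2^j$. Its dimension is comparable to $2^{3j}$. We consider data $U_0=\mathcal N\sum_j\psi_j$, where the $\psi_j\in X_j$ are independent random variables with
\begin{equation}\label{var}
\mathbb E\,\langle\psi_j,f\rangle_{L^2}^2\le\varepsilon^2\,2^{-2jN}\|f\|_{L^2}^2\qquad\text{for all real } f\in L^2 .
\end{equation}
They need not be centered, so deterministic data are included. In general \eqref{var} places $U_0$ in $H^s$ only for $s<N-\frac32$.

\begin{theorem}\label{rough}
Assume \eqref{dio}. Let $N>2r+3$ and $0<\nu<\frac{N}{2r+2}$. There is a constant $C$ such that, under \eqref{var}, the following holds with probability at least $1-C\varepsilon^2$. System \eqref{sys} has a unique solution $U\in C([0,\infty);H^5)$ with initial value $U_0$, and
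\[
\int_0^\infty\|\nabla U\|_{L^\infty}\,dt\le1,\qquad \|U(t)\|_{L^2}\le C(1+t)^{-\nu}.
\]
For every $s\ge5$ such that $U_0\in H^s$, one has $U\in C([0,\infty);H^s)$ and
\begin{equation}\label{decay}
\|U(t)\|_{H^\beta}\le C_s(1+t)^{-\frac{s-\beta}{2r+2}}\|U_0\|_{H^s},\qquad 0\le\beta\le s .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{dio}.
\begin{enumerate}
\item[(a)] If $s>2r+3$, every normalized datum that is small in $H^s$ generates a global solution satisfying \eqref{decay}.
\item[(b)] Let $s>2r+\frac32$, and prescribe any $e_j\ge0$ with $\sum_j2^{2js}e_j^2\le\varepsilon^2$. Give the set of normalized data with $\|\psi_j\|_{L^2}=e_j$ the product of the uniform probability measures on these spheres. Outside a subset of measure at most $C\varepsilon^2$, the solution is global and satisfies \eqref{decay}.
\end{enumerate}
\end{corollary}

Our second theorem dispenses with \eqref{dio}. For $0<\gamma\le1$ and $\lambda\ge0$ set
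\[
\|U\|_{G^\gamma_\lambda}=\big\|e^{\lambda|D|^\gamma}U\big\|_{L^2},\qquad
\omega_\gamma(\n)=\limsup_{|k|\to\infty}\frac{\log|\n\cdot k|^{-1}}{|k|^\gamma}\in[0,\infty].
\]

\begin{theorem}\label{gev}
Assume one of the following:
\begin{enumerate}
\item[(i)] $0<\gamma<1$ and $(1-\gamma)\lambda>2\omega_\gamma(\n)$;
\item[(ii)] $\gamma=1$, $\lambda>0$, and $\n$ satisfies the Bruno condition
\begin{equation}\label{bruno}
\sum_{l\ge0}2^{-l}\log\max_{0<|k|\le2^l}|\n\cdot k|^{-1}<\infty .
\end{equation}
\end{enumerate}
Let $0\le\lambda'<\lambda$ and $\nu>0$ satisfy $2\nu\,\omega_\gamma(\n)<\lambda-\lambda'$. Then there are $\varepsilon,C>0$ such that every normalized $U_0$ with $\|U_0\|_{G^\gamma_\lambda}\le\varepsilon$ generates a unique global smooth solution of \eqref{sys}, and
\[
\|U(t)\|_{G^\gamma_{\lambda'}}\le C(1+t)^{-\nu}\|U_0\|_{G^\gamma_\lambda}.
\]
\end{theorem}

In case (ii) we have $\omega_1(\n)=0$, so $\nu$ is arbitrary. The last theorem marks the limits of these results.

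\begin{theorem}\label{inst}
Let $0<\varepsilon<1$. In each case below there is a smooth normalized solution on some interval $[0,T]$ with the stated bounds.
\begin{enumerate}
\item[(i)] If $s>\frac52$ and $\inf_{k\ne0}|k|^{\frac{s-3}2}|\n\cdot k|=0$, then $\|U(0)\|_{H^s}\le\varepsilon$ and $\|\uu(T)\|_{H^s}\ge\varepsilon^{-1}$.
\item[(ii)] If $0<\gamma\le1$ and $0<\lambda<2\omega_\gamma(\n)$, then $\|U(0)\|_{G^\gamma_\lambda}\le\varepsilon$ and $\|\uu(T)\|_{G^\gamma_\varepsilon}\ge\varepsilon^{-1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For almost every $\n$, the theorem of \cite{WXZ} requires $s>15$. Corollary \ref{cor} requires $s>7$ for all small data and $s>\frac{11}2$ for most of them. By Dirichlet's theorem and Theorem \ref{inst}(i), no field at all is stable in $H^s$ when $\frac52<s<7$. Thus most solutions are global and decay in a range where the equilibrium is unstable. The exponent in \eqref{decay} exceeds that of \cite{WXZ} when $s>4r+7$.
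\end{remark}

\begin{remark}
Call the equilibrium $G^\gamma$-stable if, for some $\lambda,\lambda'>0$, all small normalized data in $G^\gamma_\lambda$ give global solutions that are uniformly bounded in $G^\gamma_{\lambda'}$. For $0<\gamma<1$, Theorems \ref{gev} and \ref{inst} show that
\[
\text{the equilibrium is $G^\gamma$-stable}\iff\omega_\gamma(\n)<\infty ,
\]
and that every $\lambda>0$ is allowed if and only if $\omega_\gamma(\n)=0$. Theorem \ref{gev} covers fields that violate \eqref{dio} for every $r$. An example is $(1,x,y)$, where the continued fraction denominators of $x$ obey $\log q_{j+1}\sim(\log q_j)^2$ and $y$ is typical.
\end{remark}

\begin{remark}
Several questions are not settled here. Theorem \ref{inst} gives growth of norms, not singularities. We do not prove that typical data are unstable below the index $2r+\frac32$. For analytic data, a gap remains between the sufficient condition \eqref{bruno} and the necessary condition $\omega_1(\n)<\infty$.
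\end{remark}

We now describe the main difficulties. In the linearized system, the vortical part of the mode $k$ relaxes in a time of order
\[
\tau_k=\frac{|k|^2}{|\n\cdot k|^2}\ge|\n|^{-2}.
\]
The slow modes are sparse, as R\"ussmann \cite{Rus} observed in KAM theory. A typical element of $X_j$ puts only a fraction $2^{-3j}$ of its energy into any one of them, which accounts for the gain of $\frac32$ derivatives. However, the low frequencies displace the fluid by many wavelengths of the high ones, so the solution is not close to the linear one. We therefore add the blocks $\psi_j$ one at a time and linearize around the solution generated by the earlier blocks. The resulting propagator is independent of $\psi_j$, so it cannot systematically focus $\psi_j$ onto the slow modes. This use of independence is due to Bringmann \cite{Bri}, in the local theory of a wave equation. It belongs to the random data theory of Bourgain \cite{Bou} and Burq and Tzvetkov \cite{BT}. Here it is combined with a time-weighted estimate that makes the quadratic remainder smaller than a single Fourier coefficient, for all time.

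For Theorem \ref{gev} we use a decreasing radius of regularity, as in \cite{LO}. The loss of radius acts as a damping on the modes that have not yet relaxed. For analytic data its total cost is bounded by the series of Bruno \cite{Bru}. For $\gamma<1$ we avoid such a series by using the concavity of $|k|^\gamma$, a device familiar from \cite{BM}. Theorem \ref{inst} adapts the shear flows of \cite{DM,BaT} to a nearly resonant wave vector.

Six sections follow. Section \ref{s2} collects arithmetic and Poincar\'e type inequalities. Section \ref{s3} extracts the hidden dissipation, and Section \ref{s4} gives the Sobolev and Gevrey energy estimates. Sections \ref{s5}--\ref{s7} prove the three theorems.

\section{Small divisors and a Poincar\'e type inequality}\label{s2}

This section fixes notation and proves two elementary lemmas. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$. Constants may depend on $\n$, on the physical parameters and on the fixed exponents. For $W=(W_a,W_u,W_\theta,W_B)$ and $k\ne0$ put
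\begin{gather*}
d_k(W)^2=|\widehat W_a|^2+|k|^{-2}|k\cdot\widehat W_u|^2+\tau_k^{-1}|\widehat W_u|^2+|k|^2\big(|\widehat W_\theta|^2+|\widehat W_B|^2\big),\\
\D_s(W)^2=\sum_{k\ne0}|k|^{2s}d_k(W)^2,\qquad
Y(W)=\sum_{k\ne0}|k|\big(|\widehat W|+|k||\widehat W_\theta|+|k||\widehat W_B|\big),
\end{gather*}
where the Fourier coefficients are taken at $k$. We set $\D=\D_0$. The seminorm $Y$ controls $\nabla W$, $\nabla^2W_\theta$ and $\nabla^2W_B$ in $L^\infty$. If $\n\cdot k\ne0$, then
\begin{equation}\label{mode}
|\widehat W(k)|+|k||\widehat W_\theta(k)|+|k||\widehat W_B(k)|\le C\tau_k^{1/2}d_k(W).
\end{equation}

\begin{lemma}\label{sparse}
Assume \eqref{dio}. For $L\ge1$ and $s>r+2$,
\begin{gather}
\sum_{0<|k|\le L}\tau_k\le CL^{2r+2},\qquad \sum_{0<|k|\le L}\tau_k^{1/2}\le CL^{r+1}\log(2L),\label{sums}\\
Y(W)\le CL^{r+2}\D(W)+C_sL^{r+2-s}\D_s(W).\label{YD}
\end{gather}
\end{lemma}

\begin{proof}
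We follow \cite{Rus}. The numbers $\n\cdot k$, $|k|\le L$, include $0$, and by \eqref{dio} any two are at distance at least $c(2L)^{-r}$. So the $i$-th one on either side of $0$ has modulus at least $ic(2L)^{-r}$. There are at most $CL^3$ of them, and \eqref{sums} follows. For \eqref{YD}, use \eqref{mode} and apply the Cauchy--Schwarz inequality on the ball $|k|\le L$ and on each shell $2^iL<|k|\le2^{i+1}L$.
\end{proof}

\begin{lemma}\label{poin}
Let $U,\bar U$ be normalized and sufficiently small in $L^\infty$. Then $W=U-\bar U$ satisfies
\begin{equation}\label{mean}
\|W\|^2\le2\sum_{k\ne0}|\widehat W(k)|^2,\qquad \|W\|_{W^{1,\infty}}\le CY(W).
\end{equation}
If $V,V'$ lie in a bounded subset of $H^2$ on which $\mathcal N$ is defined, then
\begin{equation}\label{const}
|(\mathcal NV-V)-(\mathcal NV'-V')|\le C\big(\|V\|_{H^2}+\|V'\|_{H^2}\big)\|V-V'\|_{H^{-2}} .
\end{equation}
\end{lemma}

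\begin{proof}
By \eqref{norm}, $\widehat U(0)$ is the integral of a polynomial in $U$ without constant or linear terms. Hence $|\widehat W(0)|\le C\|(U,\bar U)\|_{L^\infty}\|W\|$, which gives \eqref{mean}. The constant $\mathcal NV-V$ is a polynomial in the integrals of quadratic and cubic monomials of $V$. Since $H^2$ is an algebra, each of these integrals obeys the bound in \eqref{const}.
\end{proof}

\section{The dissipation of $a$, $\dv\uu$ and $\n\cdot\nabla\uu$}\label{s3}

This section proves an $L^2$ inequality for a linear system with variable coefficients, so that it can be applied to differences of solutions. Write \eqref{sys} as $\LL_UU=Q(U)$, where $Q$ is the Ohmic heating term and
\[
\LL_UW=\partial_tW+\sum_iA_i(U)\partial_iW-\mathcal M(U)\Delta W,\qquad
\mathcal M(U)=\operatorname{diag}\Big(0,0,\frac\kappa{c_\nu\rho},\sigma I\Big).
\]
Here $A_i(U)-u_iI$ depends only on $(a,\theta,\B)$. Inspection of \eqref{sys} shows that each $S(U)A_i(U)$ is symmetric, where
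\[
S(U)=\operatorname{diag}\big(R\vartheta/\rho,\ \rho I,\ c_\nu\rho/\vartheta,\ I\big).
\]
We use the standard local theory of such systems \cite{Kaw}. Data in $H^3$ with positive $\rho,\vartheta$ have a unique local solution, which is smooth if the data are. It continues as long as it stays bounded in $H^3$ and $\rho,\vartheta$ stay away from zero. A smooth normalized solution is called \emph{admissible} if $\|U(t)\|_{W^{1,\infty}}\le c_0$, where $c_0$ is a small fixed constant.

\begin{proposition}\label{basic}
There is a symmetric Fourier multiplier $\mathcal K$, with
\begin{equation}\label{K}
\|\mathcal KW\|_{H^1}\le C\min\{\|W\|,\D(W)\},
\end{equation}
for which the following holds. Let $U$ be admissible and $\HH=S(U)+\mathcal K$. Then $\E(W)=\langle\HH W,W\rangle$ is comparable to $\|W\|^2$, and every smooth $W$ satisfies
\begin{equation}\label{energy}
\frac d{dt}\E(W)+c\,\D(W)^2\le CY(U)\|W\|^2+2\langle\LL_UW,\HH W\rangle .
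\end{equation}
\end{proposition}

\begin{proof}
Put $p=\|\nabla(W_\theta,W_B)\|$. The equations give $\|\partial_tS(U)\|_{L^\infty}\le CY(U)$. Integrating by parts, we find
\begin{equation}\label{sym}
\frac d{dt}\langle SW,W\rangle+cp^2\le CY(U)\|W\|^2+2\langle\LL_UW,SW\rangle .
\end{equation}
We next use versions of order $-1$ of the three cross terms of \cite{WXZ}:
\[
I_1=\langle W_\theta,|D|^{-2}\dv W_u\rangle,\quad I_2=\langle|D|^{-2}\nabla W_a,W_u\rangle,\quad I_3=-\langle W_B,|D|^{-2}\n\cdot\nabla W_u\rangle .
\]
Let $q_1,q_2,q_3$ be the $\dot H^{-1}$ norms of $\dv W_u$, $\nabla W_a$ and $\n\cdot\nabla W_u$, so that $\D(W)^2=p^2+q_1^2+q_2^2+q_3^2$. If $W$ solves the constant coefficient system $\LL_0W=0$, then
\begin{align*}
I_1'&\le-\tfrac R{c_\nu}q_1^2+Cp(p+q_1+q_2),\\
I_2'&\le-Rq_2^2+q_1^2+Cpq_2,\\
I_3'&\le-q_3^2+Cq_3(p+q_1)+Cp(p+q_2).
\end{align*}
Fix a small $\eta>0$ and write $I_1+\eta(I_2+I_3)=\langle\mathcal K_0W,W\rangle$ with $\mathcal K_0$ symmetric. The formulas for $I_1,I_2,I_3$ show that $\mathcal K_0$ satisfies \eqref{K}. For general $W$, the same computation and Young's inequality yield
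\[
\frac d{dt}\langle\mathcal K_0W,W\rangle+c(q_1^2+q_2^2+q_3^2)\le Cp^2+2\langle\LL_0W,\mathcal K_0W\rangle .
\]
Moreover $\|(\LL_0-\LL_U)W\|_{H^{-1}}\le C\|U\|_{W^{1,\infty}}(\|W\|+p)$. By \eqref{mean} and \eqref{K}, replacing $\LL_0$ with $\LL_U$ therefore costs at most $CY(U)\|W\|^2+Cp^2$. Now add a small multiple of this inequality to \eqref{sym}, and let $\mathcal K$ be the same multiple of $\mathcal K_0$.
\end{proof}

Let $U,\bar U$ be admissible, and put $W=U-\bar U$ and $y=Y(U)+Y(\bar U)$. Subtracting the equations gives the pointwise relation
\begin{equation}\label{diffeq}
\LL_UW=-W_u\cdot\nabla\bar U+O\big(y\,|(W_a,W_\theta,W_B)|+|\nabla(\B,\bar\B)|\,|\nabla W_B|\big).
\end{equation}
Since $\|\nabla(\B,\bar\B)\|_{L^\infty}^2\le Cy$, inequality \eqref{energy} implies
\begin{equation}\label{diff}
\frac d{dt}\E(W)+c\,\D(W)^2\le Cy\,\E(W).
\end{equation}
The next lemma says that a mode obstructs decay only up to its relaxation time.

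\begin{lemma}\label{weight}
Suppose that all $\tau_k$ are finite, $\int_0^Ty\,dt\le\Lambda$, and $0<m\le m_0$. Set
\[
\mathcal X_m=\sup_{t\le T}(1+t)^m\|W\|^2+\int_0^T\Big((1+t)^m\D(W)^2+(1+t)^{m-1}\|W\|^2\Big)dt .
\]
There are $C_*=C_*(m_0)$ and $C=C(m_0,\Lambda)$ such that
\begin{equation}\label{wt}
\mathcal X_m\le C\|W(0)\|^2+C\sum_{k\ne0}\int_0^{\min\{T,C_*\tau_k\}}(1+t)^{m-1}|\widehat W(t,k)|^2\,dt .
\end{equation}
\end{lemma}

\begin{proof}
With $h=1+t$, \eqref{diff} and \eqref{mean} give
\[
\frac d{dt}(h^m\E)+ch^m\D^2+h^{m-1}\|W\|^2\le Cyh^m\E+C(m_0+1)h^{m-1}\sum_{k\ne0}|\widehat W(k)|^2 .
\]
If $C_*$ is large, then by \eqref{mode} the terms with $t\ge C_*\tau_k$ contribute at most $\frac c2h^m\D^2$. Gr\"onwall's inequality completes the proof.
\end{proof}

\section{High-order energy estimates}\label{s4}

This section applies Proposition \ref{basic} to derivatives of the solution, first in Sobolev spaces and then in Gevrey classes. Let $\Delta_l$, $l\ge-1$, be the Littlewood--Paley blocks.

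\begin{proposition}\label{sob}
Let $U$ be admissible on $[0,T]$ with $\int_0^TY(U)\,dt\le\Lambda$. For every $s\ge1$,
\[
\sum_l2^{2ls}\sup_{t\le T}\|\Delta_lU\|^2+\int_0^T\D_s(U)^2\,dt\le C(s,\Lambda)\|U(0)\|_{H^s}^2 .
\]
\end{proposition}

\begin{proof}
We have $\LL_U\Delta_lU=\sum_i[A_i(U),\Delta_l]\partial_iU-[\mathcal M(U),\Delta_l]\Delta U+\Delta_lQ(U)$. Recall the commutator estimate \cite[Lemma 2.100]{BCD}
\[
\Big(\sum_l2^{2ls}\|[g,\Delta_l]\partial_if\|^2\Big)^{1/2}\le C\big(\|\nabla g\|_{L^\infty}\|f\|_{H^s}+\|\nabla f\|_{L^\infty}\|g\|_{H^s}\big).
\]
Use it with $f=U$ for the first term and $f=\nabla\theta$ for the second. With the usual product and composition estimates, this gives
\[
\Big(\sum_l2^{2ls}\|\LL_U\Delta_lU\|^2\Big)^{1/2}\le CY(U)\|U\|_{H^s}+C\|\nabla U\|_{L^\infty}\D_s(U).
\]
Sum \eqref{energy} for $W=\Delta_lU$ with weights $2^{2ls}$. The right side is at most $CY(U)\|U\|_{H^s}^2$ plus a small multiple of $\D_s(U)^2$. Gr\"onwall's inequality then bounds $\sup_t\|U\|_{H^s}^2+\int\D_s^2$. Finally, integrate \eqref{energy} for each $l$ before summing, to place the supremum inside the sum.
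\end{proof}

For the Gevrey estimate we truncate the weight, so that all norms of a smooth solution are finite and continuous in time. Let $0<\gamma\le1$ and $J\ge1$, and let $\mu(t)\in[0,\lambda]$ be decreasing and piecewise $C^1$. Define Fourier multipliers by
\[
\phi(k)=\min\{|k|,J\}^\gamma,\qquad \m(t,k)=\langle k\rangle^{4/\gamma}e^{\mu(t)\phi(k)} .
\]

\begin{proposition}\label{gevest}
Let $U$ be a smooth normalized solution, $W=\m U$ and $z=\|\m^\gamma U\|$. There are constants $c,C_1>0$, independent of $J$ and $\mu$, such that as long as
\begin{equation}\label{boot}
C_1z\le\min\{1,|\mu'|\},
\end{equation}
the solution is admissible and
\begin{equation}\label{gevineq}
\frac d{dt}\E(W)+c\,\D(W)^2+c|\mu'|\,\|\phi^{1/2}W\|^2\le0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\phi$ is subadditive, $|f|_*=\sum_ke^{\gamma\mu\phi(k)}|\widehat f(k)|$ is an algebra norm. By Cauchy--Schwarz,
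\[
|U|_*+|\nabla U|_*+|\nabla^2U|_*\le Cz .
\]
In particular $U$ is admissible if $C_1$ is large, and $Y(U)\le Cz$. By \eqref{mean}, $\|(1+\phi)^{1/2}W\|\le C\|\phi^{1/2}W\|$.

Let $k=p+q$ with $|p|\le|q|$. Concavity gives $(|q|+|p|)^\gamma\le|q|^\gamma+\gamma|p|^\gamma$. Hence $\phi\le\phi(q)+\gamma\phi(p)$ on the segment from $q$ to $k$, and
\begin{align*}
\m(k)&\le C\,\m(q)e^{\gamma\mu\phi(p)},\\
|q|\,|\m(k)-\m(q)|&\le C|p|\big(1+\min\{\phi(k),\phi(q)\}\big)\m(q)e^{\gamma\mu\phi(p)} .
\end{align*}
The second bound follows from the first if $|p|>|q|/2$. Otherwise it follows from $|\xi||\nabla\m(\xi)|\le C(1+\phi(\xi))\m(\xi)$. Split each convolution according to which frequency is larger and apply Young's inequality. For $0\le\alpha\le1$ we obtain
\begin{gather}
\|\m(fg)\|\le C\big(|f|_*\|\m g\|+|g|_*\|\m f\|\big),\label{prod}\\
|\langle[g,\m]\partial_if,h\rangle|\le C|\nabla g|_*\|(1+\phi)^\alpha\m f\|\,\|(1+\phi)^{1-\alpha}h\|+C|\nabla f|_*\|\m g\|\,\|h\| .\label{comm}
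\end{gather}

Let $g$ be an entry of $A_i(U)-A_i(0)$, $\mathcal M(U)-\mathcal M(0)$ or $S(U)-S(0)$. Expanding $\rho^{-1}$ and $\vartheta^{-1}$ in power series and using \eqref{prod}, we get
\[
|g|_*+|\nabla g|_*\le Cz,\qquad \|\m g\|\le C\|W\|,\qquad \|\m Q(U)\|\le Cz(\|W\|+\D(W)).
\]
Since $1+\phi(p+q)\le(1+|p|)(1+\phi(q))$ on $\Z^3$, we also have
\[
\|(1+\phi)^{1/2}(S(U)-S(0))W\|\le Cz\|\phi^{1/2}W\| .
\]
The multiplier $S(0)+\mathcal K$ is bounded and positive definite. Therefore
\[
\langle\phi W,\HH W\rangle\ge c\|\phi^{1/2}W\|^2,\qquad \|(1+\phi)^{1/2}\HH W\|\le C\|\phi^{1/2}W\| .
\]
In addition, $\|(1+\phi)(\HH W)_\theta\|\le C\|(\HH W)_\theta\|_{H^1}\le C(\|W\|+\D(W))$. Now
\[
\LL_UW=\mu'\phi W+\sum_i[A_i(U),\m]\partial_iU-[\mathcal M(U),\m]\Delta U+\m Q(U).
\]
Apply \eqref{comm} to the first commutator with $\alpha=\frac12$. The second has only a $\theta$ component, and we use $\alpha=0$ and $f=\nabla\theta$. The result is
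\[
\langle\LL_UW,\HH W\rangle\le-c|\mu'|\,\|\phi^{1/2}W\|^2+Cz\big(\|\phi^{1/2}W\|^2+\D(W)^2\big).
\]
Together with \eqref{energy} and \eqref{boot}, this proves \eqref{gevineq}.
\end{proof}

\section{The proof of Theorem \ref{rough}}\label{s5}

This section constructs the solution by adding the blocks $\psi_j$ one at a time.

\begin{proof}[Proof of Theorem \ref{rough}]
We may assume $\nu\ge\frac14$. Fix $\eta>0$ so small that
\begin{equation}\label{eta}
(1+\eta)\max\{2r+3,(2r+2)\nu\}<N-\eta ,
\end{equation}
and put $\eta'=N-\eta-(1+\eta)(2r+3)>0$. Let $\delta>0$ be a small constant, to be chosen independently of $\varepsilon$. The constants $C$ below do not depend on $j$, $\delta$ or $\varepsilon$. At stage $j$ we write
\[
K=2^j,\qquad L=K^{1+\eta},\qquad b=b_j=\delta K^{\eta-N},\qquad\text{so that}\quad bL^{2r+3}=\delta K^{-\eta'} .
\]
Let $U^j$ be the solution with initial value $\mathcal N(\psi_0+\dots+\psi_j)$, and let $U^{-1}=0$. Starting from the sure event $\Omega_{-1}$, we construct decreasing events $\Omega_j$, determined by $\psi_0,\dots,\psi_j$. On $\Omega_j$, for each $0\le i\le j$, the solution $U^i$ will be global and admissible, with
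\begin{equation}\label{ind}
\|\psi_i\|\le b_i2^{3i/2},\qquad \int_0^\infty Y(U^i-U^{i-1})\,dt\le\delta^{1/2}2^{-i\eta'} .
\end{equation}
For small $\delta$ this implies $\int_0^\infty Y(U^j)\,dt\le1$. Suppose $\Omega_{j-1}$ has been constructed, and write $\bar U=U^{j-1}$, $U=U^j$, $W=U-\bar U$.

\medskip\noindent\emph{Step 1. The event $\Omega_j$.}
The linearization of \eqref{sys} at $\bar U$, with a source $F$, has the form
\begin{equation}\label{lin}
\LL_{\bar U}V=\mathcal RV+F,\qquad |\mathcal RV|\le CY(\bar U)|V|+C|\nabla\bar\B||\nabla V_B| .
\end{equation}
By Proposition \ref{basic}, its solutions satisfy
\begin{equation}\label{linest}
\|V(t)\|\le C\|V(0)\|+C\int_0^t\|F\|\,dt' .
\end{equation}
Let $V$ be the solution with $F=0$ and $V(0)=\psi_j$. By \eqref{linest}, the real and imaginary parts of each component of $\widehat V(t,k)$ have the form $\langle\psi_j,f\rangle$ with $\|f\|\le C$. The function $f$ depends only on $t$, $k$ and $\psi_0,\dots,\psi_{j-1}$. Let $\mathbb E_j$ denote expectation over $\psi_j$ alone. Independence and \eqref{var} give, on $\Omega_{j-1}$,
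\[
\mathbb E_j|\widehat V(t,k)|^2\le C\varepsilon^2K^{-2N}\quad\text{for all }t,k,\qquad \mathbb E_j\|\psi_j\|^2\le C\varepsilon^2K^{3-2N}.
\]
With $C_*=C_*(N)$ from Lemma \ref{weight}, define
\[
Z=\sum_{0<|k|\le L}\int_0^{C_*\tau_k}(1+t)^{-1/2}|\widehat V(t,k)|^2\,dt .
\]
By \eqref{sums}, $\mathbb E_jZ\le C\varepsilon^2K^{-2N}L^{r+1}\log(2L)$. We set
\[
\Omega_j=\Omega_{j-1}\cap\big\{Z\le b^2L^{r+1},\ \|\psi_j\|^2\le b^2K^3\big\}.
\]
Markov's inequality yields
\begin{equation}\label{prob}
\mathbb P(\Omega_{j-1}\setminus\Omega_j)\le C\varepsilon^2\delta^{-2}(j+1)2^{-2j\eta}.
\end{equation}

\medskip\noindent\emph{Step 2. Weighted bounds for $W$.}
We work on $\Omega_j$ and put $E=W-V$. Since $N-\eta>7$, the initial values of $U$ and $\bar U$ are $O(\delta)$ in $H^5$. Hence \eqref{const} gives
\begin{equation}\label{E0}
\|E(0)\|\le C\delta\|\psi_j\|_{H^{-2}}\le C\delta bK^{-1/2}.
\end{equation}
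Consider any interval $[0,T]$ on which $U$ is admissible and
\begin{equation}\label{ans}
\int_0^TY(U)\,dt\le2,\qquad \log(2L)\sup_{t\le T}\|E\|^2\le b^2 .
\end{equation}
The data have frequencies at most $K$, so Proposition \ref{sob} gives
\[
\|U\|_{H^5}+\|\bar U\|_{H^5}\le C\delta,\qquad \|\D_s(W)\|_{L^2(0,T)}\le C_s\delta K^s .
\]
As $L=K^{1+\eta}$, for each $p$ and all sufficiently large $s$ we have
\begin{equation}\label{tail}
L^{p-s}\|\D_s(W)\|_{L^2(0,T)}\le C_sb .
\end{equation}

We apply \eqref{wt} with $\frac12\le m\le N$. Because $r\ge2$, the initial term is at most $Cb^2K^3\le Cb^2L^{r+1}$. By \eqref{mode} and \eqref{tail}, the modes $|k|>L$ contribute at most
\[
C\sum_{|k|>L}\tau_k^N\int_0^Td_k(W)^2\,dt\le Cb^2 .
\]
For $|k|\le L$ we use $\tau_k\le CL^{2r+2}$ and $|\widehat W(k)|\le|\widehat V(k)|+\|E\|$. These modes contribute at most
\[
CL^{(2r+2)(m-\frac12)}\Big(Z+L^{r+1}\log(2L)\sup_{t\le T}\|E\|^2\Big).
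\]
Altogether,
\begin{equation}\label{Xm}
\mathcal X_m\le Cb^2L^{(2r+2)m},\qquad \tfrac12\le m\le N .
\end{equation}

\medskip\noindent\emph{Step 3. Closing the bootstrap.}
The function $E$ solves \eqref{lin}, with $F$ the second order Taylor remainder of the system. Since $\bar U$ is bounded in $C^2$,
\[
|F|\le C|W|\big(|W|+|\nabla W|+|\Delta W_\theta|\big)+C|\nabla W_B|^2 .
\]
Integration by parts gives $\|\nabla W_B\|_{L^4}^2\le C\|W_B\|\,\|\nabla^2W_B\|_{L^\infty}$. With \eqref{mean} we conclude that $\|F\|\le CY(W)\|W\|$. By \eqref{YD}, \eqref{tail} and \eqref{Xm},
\[
\int_0^T\|F\|\,dt\le CL^{r+2}\mathcal X_{1/2}+CL^{r+2-s}\|\D_s(W)\|_{L^2(0,T)}\mathcal X_1^{1/2}\le Cb^2L^{2r+3}.
\]
Thus \eqref{linest} and \eqref{E0} yield
\begin{equation}\label{imp1}
\sup_{t\le T}\|E\|\le C\delta b\,(K^{-1/2}+K^{-\eta'}).
\end{equation}
Next, splitting the time integral at $t=L^{2r+2}$, we find
\[
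\int_0^T\D(W)\,dt\le CL^{\frac{r+1}2}\mathcal X_{1/2}^{1/2}+CL^{-2r-2}\mathcal X_3^{1/2}\le CbL^{r+1}.
\]
From $\D_s^2\le\D\,\D_{2s}$, H\"older's inequality and \eqref{tail}, we also have, for large $s$,
\[
L^{-s}\int_0^T\D_s(W)\,dt\le C\mathcal X_3^{1/4}\big(L^{-2s}\|\D_{2s}(W)\|_{L^2(0,T)}\big)^{1/2}\le Cb .
\]
So \eqref{YD} gives
\begin{equation}\label{imp2}
\int_0^TY(W)\,dt\le CbL^{2r+3}=C\delta K^{-\eta'} .
\end{equation}
Fix $\delta$ small, independently of $j$. Then \eqref{imp1}, \eqref{imp2} and $\|U\|_{H^5}\le C\delta$ strictly improve both \eqref{ans} and the admissibility bound. By continuity $U$ is global, and \eqref{ind} holds for $i=j$.

\medskip\noindent\emph{Step 4. The limit.}
Now that $\delta$ is fixed, \eqref{prob} shows that $\bigcap_j\Omega_j$ has probability at least $1-C\varepsilon^2$. On this event, \eqref{Xm} with $m=2\nu$ and \eqref{eta} give
\[
\sum_j\sup_{t\ge0}(1+t)^\nu\|U^j-U^{j-1}\|\le C .
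\]
The sequence $U^j$ is bounded in $L^\infty H^5$, so it converges in $L^\infty H^4$. Its limit $U$ solves \eqref{sys} with initial value $U_0$ and obeys the first two bounds of the theorem. Uniqueness follows from the local theory.

If $U_0\in H^s$, then $\|U^j(0)\|_{H^s}\le C\|U_0\|_{H^s}$. The bound of Proposition \ref{sob} passes to the limit and implies $U\in C([0,\infty);H^s)$. Finally, apply Lemma \ref{weight} to the pair $(U^j,0)$ with $m=s/(r+1)$. Since $\tau_k^m\le C|k|^{2s}$, the right side of \eqref{wt} is at most $C\sum_l2^{2ls}\sup_t\|\Delta_lU^j\|^2\le C\|U_0\|_{H^s}^2$. This proves \eqref{decay} for $\beta=0$, and interpolation with $\beta=s$ gives the rest.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (a), take deterministic $\psi_j$ and $N=s$. A deterministic statement that holds with positive probability is true. For (b), rotation invariance gives $\mathbb E\langle\psi_j,f\rangle^2\le e_j^2\|f\|^2/\dim X_j$. So \eqref{var} holds with $N=s+\frac32$ and $C\varepsilon$ in place of $\varepsilon$.
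\end{proof}

\section{The proof of Theorem \ref{gev}}\label{s6}

This section chooses the radius $\mu(t)$ in Proposition \ref{gevest}.

\begin{proof}[Proof of Theorem \ref{gev}]
Put $\varepsilon_0=\|U_0\|_{G^\gamma_\lambda}$, and let $[0,T]$ be any compact interval on which the smooth solution exists. We choose $\lambda'<\lambda_2<\lambda_1<\lambda$ and a function $\mu$ with values in $[\lambda_2,\lambda_1]$. Then $\|\m U_0\|\le C\varepsilon_0$. The parameter $J$ is large depending on $T$, and no constant depends on $J$ or $T$.

\medskip\noindent\emph{Case (i).}
If $\lambda_2$ is close to $\lambda$, the hypotheses allow us to choose $m$ with
\[
m\,\omega_\gamma(\n)<\lambda_2,\qquad \eta:=\frac{(1-\gamma)m}2-1>0,\qquad \frac m2\Big(1-\frac{\lambda'}{\lambda_2}\Big)\ge\nu .
\]
The first condition gives $\tau_k^m\le Ce^{2\lambda_2|k|^\gamma}$ for all $k\ne0$. Set
\[
\mu(t)=\lambda_2+(\lambda_1-\lambda_2)(1+t)^{-\eta}.
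\]
Suppose that \eqref{boot} holds on $[0,T']\subset[0,T]$. Then $\int_0^{T'}Y(U)\,dt\le C$, and by \eqref{gevineq}
\[
\sup_{t\le T'}\|\m U\|^2+\int_0^{T'}\D(\m U)^2\,dt\le C\varepsilon_0^2 .
\]
Apply Lemma \ref{weight} to the pair $(U,0)$. By \eqref{mode}, the modes $|k|\le J$ contribute to \eqref{wt} at most
\[
C\sum_{0<|k|\le J}\tau_k^m\int_0^{T'}d_k(U)^2\,dt\le C\int_0^{T'}\D(\m U)^2\,dt\le C\varepsilon_0^2 .
\]
The other modes contribute at most $C(1+T)^me^{-2\lambda_2J^\gamma}\varepsilon_0^2$, which is at most $\varepsilon_0^2$ for large $J$. Hence $\|U(t)\|\le C\varepsilon_0(1+t)^{-m/2}$. H\"older's inequality now gives
\[
z\le\|U\|^{1-\gamma}\|\m U\|^\gamma\le C\varepsilon_0(1+t)^{-1-\eta}.
\]
For small $\varepsilon_0$ this strictly improves \eqref{boot}, which therefore holds on $[0,T]$. In particular $U$ stays small in $H^4$, so it is global. Letting $J\to\infty$ gives $\|U(t)\|_{G^\gamma_{\lambda_2}}\le C\varepsilon_0$. Interpolation with the $L^2$ decay yields the stated rate.

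\medskip\noindent\emph{Case (ii).}
Let $m=\max\{4,2\nu\}$, let $A$ be a large constant, and define
\[
K(h)=\min\{|k|:\ k\ne0,\ A\tau_k>h\}.
\]
This is finite because $\tau_k$ is unbounded. If $2^l\le K(h)<2^{l+1}$, then $h<A\max_{0<|k|\le2^{l+1}}\tau_k$. So by \eqref{bruno}
\[
\int_1^\infty\frac{dh}{hK(h)}\le\sum_{l\ge0}2^{-l}\log^+\Big(A\max_{0<|k|\le2^{l+1}}\tau_k\Big)<\infty .
\]
Put $\delta=(\lambda_1-\lambda_2)/2$ and choose $t_0\ge1$ with $A\int_{t_0}^\infty\frac{dh}{hK(h)}\le\delta$. With $h=t_0+t$, define
\[
\mu(0)=\lambda_1,\qquad -\mu'(t)=\frac A{hK(h)}+\frac{\delta t_0}{h^2}.
\]
Then $\mu\ge\lambda_2$. Take $J\ge K(t_0+T)$. At each time, every $k\ne0$ satisfies either $\tau_k^{-1}\ge A/h$ or $\phi(k)\ge K(h)$. In the latter case $|\mu'|\phi(k)\ge A/h$. By \eqref{mode} and \eqref{mean}, the function $W=\m U$ thus satisfies
\[
\D(W)^2+|\mu'|\,\|\phi^{1/2}W\|^2\ge cAh^{-1}\|W\|^2 ,
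\]
with $c$ independent of $A$. If $A$ was chosen large enough, \eqref{gevineq} gives $\frac d{dt}\E(W)+mh^{-1}\E(W)\le0$ as long as \eqref{boot} holds. Hence
\[
z=\|W\|\le C\varepsilon_0(t_0/h)^{m/2}.
\]
Since $m\ge4$, this strictly improves \eqref{boot} for small $\varepsilon_0$. As before the solution is global, and letting $J\to\infty$ completes the proof.
\end{proof}

\section{The proof of Theorem \ref{inst}}\label{s7}

This section shows that a nearly resonant shear flow lives long enough to carry a second wave to much higher frequencies. Both waves are controlled by the following lemma.

\begin{lemma}\label{comp}
Let $U,\bar U$ be admissible on $[0,T]$, and let $w$ be a smooth divergence-free field of mean zero. Put
\[
E=U-\bar U-(0,w,0,0),\qquad G=\partial_tw+(\bar\uu+w)\cdot\nabla w+w\cdot\nabla\bar\uu ,
\]
and $y=Y(U)+Y(\bar U)+\|\nabla w\|_{L^\infty}$. Then
\[
\sup_{t\le T}\|E\|\le Ce^{C\|y\|_{L^1}}\Big(\|E(0)\|+\|G\|_{L^1L^2}+\|\n\cdot\nabla w\|_{L^2\dot H^{-1}}+\|y\|_{L^2}\|w\|_{L^\infty L^2}\Big).
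\]
\end{lemma}

\begin{proof}
We have $\LL_U(0,w,0,0)=(0,\partial_tw+\uu\cdot\nabla w,0,-\h\cdot\nabla w)$. By \eqref{diffeq},
\[
\LL_UE=-(0,G,0,0)-F+O\big(y|E|+|\nabla(\B,\bar\B)||\nabla E_B|\big),
\]
where $F=(w\cdot\nabla\bar a,\,0,\,w\cdot\nabla\bar\theta,\,w\cdot\nabla\bar\B-\h\cdot\nabla w)$. Each component of $F$ is a divergence, and
\[
\|F_a\|+\|(F_\theta,F_B)\|_{\dot H^{-1}}\le Cg,\qquad g=y\|w\|+\|\n\cdot\nabla w\|_{\dot H^{-1}} .
\]
By \eqref{K}, the mean-free part of $(\HH E)_a$ and the gradients of $(\HH E)_\theta$ and $(\HH E)_B$ have $L^2$ norms at most $C(\D(E)+\|U\|_{W^{1,\infty}}\|E\|)$. So $|\langle F,\HH E\rangle|$ is bounded by $Cg^2+Cy\|E\|^2$ plus a small multiple of $\D(E)^2$. Now use \eqref{energy} and Gr\"onwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inst}]
In case (i) let $\w(K)=\w_1(K)=\langle K\rangle^s$. In case (ii) let $\w(K)=e^{\lambda K^\gamma}$ and $\w_1(K)=e^{\varepsilon K^\gamma}$. In both cases
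\[
\sup_{k\ne0}|k|\tau_k/\w(|k|)=\infty,\qquad \w(K)\ge cK^{s_0}\quad\text{for some }s_0>\tfrac52 .
\]
We fix $\Lambda\ge1$ large and then $\delta>0$ small. The constants $C_\Lambda$ below do not depend on $\delta$ or on the wave vectors. Choose $k$ so that, with
\[
K=|k|,\qquad \alpha=\delta/\w(K),\qquad T=\Lambda/(\alpha K),
\]
we have $T/\tau_k\le\delta^2$. The value $\tau_k=\infty$ is allowed. Note that $\alpha K\le C\delta$, so $T\ge1$. Write $\hat k=k/K$ and $\hat\n=\n/|\n|$. Since $|\n\cdot\hat k|=\tau_k^{-1/2}\le\delta$, the unit vector $e=\n\times k/|\n\times k|$ is well defined.

\medskip\noindent\emph{Step 1. The shear flow.}
Let $v=\alpha e\sin(k\cdot x)$, and let $\bar U$ be the solution with initial value $\mathcal N(0,v,0,0)$. By uniqueness it depends only on $t$ and $k\cdot x$. Put $\bar E=\bar U-(0,v,0,0)$. Consider an initial subinterval of $[0,T]$ on which $\bar U$ is admissible and $\int Y(\bar U)\,dt\le\Lambda+1$. Proposition \ref{sob} gives
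\[
\sup_t\|\bar U\|_{H^p}+\|\D_p(\bar U)\|_{L^2_t}\le C_\Lambda\alpha K^p,\qquad 1\le p\le4 .
\]
Since the spectrum lies in $\Z k$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{1d}
Y(\bar E)\le CK^{-1}\big(\|\bar E\|_{H^2}+\D_2(\bar U)\big),\qquad K\|\bar E\|_{L^\infty}\le K\|\bar E\|+Y(\bar E).
\end{equation}
In the same way $\|\bar U\|_{W^{1,\infty}}\le C_\Lambda\alpha K\le C_\Lambda\delta$, and
\begin{equation}\label{YL2}
\|Y(\bar U)\|_{L^2_t}\le C_\Lambda\alpha KT^{1/2}\le C_\Lambda\delta^{1/2}.
\end{equation}
Apply Lemma \ref{comp} to the pair $(\bar U,0)$ with $w=v$. Here $G=0$, $\|\bar E(0)\|\le C\alpha^2$ and $\|\n\cdot\nabla v\|_{L^2\dot H^{-1}}\le\alpha\delta$. Hence $\|\bar E\|\le C_\Lambda\alpha\delta^{1/2}$. Interpolation with $H^4$ gives $\|\bar E\|_{H^2}\le C_\Lambda\alpha K^2\delta^{1/4}$, and \eqref{1d} implies
\begin{equation}\label{close}
\int\big(Y(\bar E)+K\|\bar E\|_{L^\infty}\big)dt\le C_\Lambda\delta^{1/4}.
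\end{equation}
As $Y((0,v,0,0))=\alpha K$, the bootstrap closes for small $\delta$. So these bounds hold on all of $[0,T]$.

Let $\Phi_t$ be the flow of $\bar\uu$. Then $\Phi_t(x)-x$ depends only on $t$ and $k\cdot x$, so $D\Phi_t=I+g\otimes\hat k$ with $|g|\le C_\Lambda$. By \eqref{close}, both $k\cdot(\Phi_t(x)-x)$ and $\det D\Phi_t-1$ are $O(C_\Lambda\delta^{1/4})$. Since $(e\otimes\hat k)^2=0$, integrating the equation for $D\Phi_t$ gives
\begin{equation}\label{flow}
D\Phi_T=I+\Lambda\cos(k\cdot x)\,e\otimes\hat k+O(C_\Lambda\delta^{1/4}).
\end{equation}

\medskip\noindent\emph{Step 2. The second wave.}
Take a sequence $\xi\in\Z^3$ with $|\xi|\to\infty$ and $\xi/|\xi|\to e$, and unit vectors $e_\xi\perp\xi$ tending to $\hat\n$. The symbol $o(1)$ refers to this limit, with $\bar U$ fixed. Put
\[
\alpha_1=\frac{\varepsilon}{4\w(|\xi|)},\qquad w_0=\alpha_1e_\xi\sin(\xi\cdot x),
\]
and let $U$ be the solution with initial value $\mathcal N(0,v+w_0,0,0)$. By \eqref{const}, this datum has the required smallness when $\delta$ is small and $|\xi|$ is large.

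As long as $U$ is admissible and $\int Y(U)\,dt\le\Lambda+2$, Proposition \ref{sob} with index $s_0$ bounds $U$ uniformly in $\xi$. By \eqref{diff}, $W=U-\bar U$ satisfies $\sup_t\|W\|+\|\D(W)\|_{L^2_t}=o(1)$. Interpolation gives
\[
\sup_t\|W\|_{H^p}+\|\D_p(W)\|_{L^2_t}=o(1),\qquad \tfrac52<p<s_0 .
\]
Hence $\sup_t\|W\|_{W^{1,\infty}}+\|Y(W)\|_{L^2_t}=o(1)$. For large $|\xi|$, the solution $U$ therefore exists and is admissible on $[0,T]$.

Let $w$ solve $\partial_tw=\nabla\times(\bar\uu\times w)$ with $w(0)=w_0$. It is divergence-free and has mean zero, and Cauchy's formula gives
\[
w(t,\Phi_t(x))=\alpha_1\frac{e_\xi+(\hat k\cdot e_\xi)g}{\det D\Phi_t}\,\sin(\xi\cdot x).
\]
Consequently $|w|\le C_\Lambda\alpha_1$, $\|\nabla w\|_{L^\infty}=o(1)$, and
\[
|w\times\hat\n|+|w\cdot\hat k|\le\alpha_1\big(C_\Lambda\tau_k^{-1/2}+o(1)\big).
\]
We apply Lemma \ref{comp} to $U$, $\bar U$ and $w$. Since $\n\cdot\nabla w=\nabla\times(w\times\n)$,
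\[
\|\n\cdot\nabla w\|_{L^2\dot H^{-1}}\le\alpha_1(C_\Lambda\delta+o(1)).
\]
Next, $G=2w\cdot\nabla\bar\uu-w\dv\bar\uu+w\cdot\nabla w$, and $|w\cdot\nabla\bar\uu|\le|w\cdot\hat k|\,Y(\bar U)$. By \eqref{close}, $\|G\|_{L^1L^2}\le\alpha_1(C_\Lambda\delta^{1/4}+o(1))$. Finally $\|E(0)\|=o(\alpha_1)$ by \eqref{const}. Using also \eqref{YL2}, we obtain
\begin{equation}\label{approx}
\|\uu(T)-\bar\uu(T)-w(T)\|\le\alpha_1\big(C_\Lambda\delta^{1/4}+o(1)\big).
\end{equation}

\medskip\noindent\emph{Step 3. Growth of the norm.}
The phase of $w(T)$ is $\xi\cdot\Phi_T^{-1}$. By \eqref{flow}, its gradient is
\[
|\xi|\big(e-\Lambda\cos(k\cdot x)\hat k+O(C_\Lambda\delta^{1/4})+o(1)\big).
\]
For small $\delta$ and large $|\xi|$, it follows that $\|\nabla^pw(T)\|$ is comparable to $\alpha_1(\Lambda|\xi|)^p$ for $p=0,1,2$, with absolute constants. Let $P_{>L}$ be the projection onto frequencies of modulus greater than $L$. The inequality
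\[
\|\nabla w\|^2\le L^2\|w\|^2+\|P_{>L}w\|\,\|\nabla^2w\|
\]
gives $\|P_{>L}w(T)\|\ge c\alpha_1$ for $L=c\Lambda|\xi|$, with an absolute $c>0$. The spectrum of $w$ lies in $\pm\xi+\Z k$, which is disjoint from that of $\bar\uu$. By \eqref{approx}, $\|P_{>L}\uu(T)\|\ge c\alpha_1/2$ once $\delta$ is small and $|\xi|$ is large. Therefore
\[
\|\w_1(|D|)\uu(T)\|\ge\frac{c\varepsilon}8\,\frac{\w_1(c\Lambda|\xi|)}{\w(|\xi|)} .
\]
In case (i) the quotient tends to $(c\Lambda)^s$. In case (ii) it tends to infinity provided $\varepsilon(c\Lambda)^\gamma>\lambda$. Taking $\Lambda$ large at the outset completes the proof.
\end{proof}

\end{document}
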